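\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{|\nabla|}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[2D Euler--Riesz system]{Global regularity for the 2D Euler--Riesz and non-neutral Euler--Poisson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

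\begin{abstract}
We prove global regularity and scattering for small irrotational perturbations of the constant state of the $2D$ compressible Euler equations with the repulsive interaction $\D^{-\sigma}$. The result holds for every $0<\sigma\le2$ and every pressure law with positive sound speed. It has the following features.
\begin{enumerate}
\item[$\bullet$] It covers the planar electron gas ($\sigma=1$). It also covers the range $1<\sigma<2$, where the dispersion relation has an inflection point and linear waves decay only like $t^{-5/6}$.
\item[$\bullet$] For the Euler--Poisson system ($\sigma=2$) it removes the neutrality assumption. The solutions may have infinite energy, and their linear part may decay only like $t^{-1/2}$.
\item[$\bullet$] Apart from one rotation vector field, no spatial weight is imposed on the data.
\end{enumerate}
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
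\tableofcontents

\section{Introduction}

\subsection{The set-up of the problem and previous results}
Consider a charged fluid in the plane, with density $n=1+\rho$ and velocity $v$, moving against a uniform background of opposite charge:
\begin{equation}\label{ER}
\p_t n+\nabla\cdot(nv)=0,\qquad
\p_tv+v\cdot\nabla v+\frac{\nabla P(n)}{n}=-\nabla\D^{-\sigma}(n-1),\qquad 0<\sigma\le2 .
\end{equation}
The pressure $P$ is smooth near $1$, and after rescaling $P'(1)=1$. The flow is irrotational. For $\sigma=2$ this is the Euler--Poisson system for electrons. For $\sigma=1$ it describes electrons confined to a plane and interacting through the three-dimensional Coulomb force \cite{Fe,DS}. The system for general $\sigma$ arises as a mean field limit \cite{Se}. The excluded value $\sigma=0$ gives a compressible Euler system, for which small data can develop singularities \cite{Si,Ra}. The question is whether the interaction prevents this for all $\sigma>0$.

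Write the enthalpy as
\[
h(\rho):=\int_1^{1+\rho}\frac{P'(z)}{z}\,dz=\rho+g_2\rho^2+g(\rho),\qquad g(\rho)=O(\rho^3),
\]
and put
\[
p(\xi):=\sqrt{1+|\xi|^{-\sigma}},\qquad \La(\xi):=|\xi|\,p(\xi),\qquad a:=1-\frac\sigma2\in[0,1).
\]
Then $\La\sim|\xi|^a$ for $|\xi|\le1$ and $\La\sim|\xi|$ for $|\xi|\ge1$. We encode $(\rho,v)$ in the complex unknown
\begin{equation}\label{defU}
U:=p\rho-i\D^{-1}\dv v,\qquad\text{so that}\qquad \rho=p^{-1}\re U,\quad v=\nabla\D^{-1}\im U.
\end{equation}
The system \eqref{ER} becomes
\begin{equation}\label{eqU}
(\p_t+i\La)U=Q(U,U)+G,\qquad G:=-i\D g(\rho),
\end{equation}
where $Q$ is the symmetric real-bilinear operator with
\[
Q(U,U)=-p\,\nabla\cdot(\rho v)-i\D\big(\tfrac12|v|^2+g_2\rho^2\big).
\]

\smallskip
\noindent$\bullet$\quad Previous results on the Coulomb interaction.

Guo \cite{Guo} constructed global irrotational solutions in $3D$ for neutral data, that is, for $\int\rho\,dx=0$. Germain--Masmoudi--Pausader \cite{GMP} removed the neutrality assumption in $3D$. In $2D$, after the works of Jang \cite{Ja} and Jang--Li--Zhang \cite{JLZ}, global regularity was proved by Ionescu--Pausader \cite{IP} and Li--Wu \cite{LW}. Deng--Ionescu--Pausader \cite{DIP} treated the $2D$ Euler--Maxwell system for electrons. The theorems of \cite{IP,LW,DIP} require a square integrable electric field, and in $2D$ this forces localized data to be neutral. For related models see \cite{GP,IP2,Zhu}.

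\smallskip
\noindent$\bullet$\quad Previous results on the Riesz interaction.

Local well-posedness and singularity formation were studied by Choi--Jeong \cite{CJ}. Small global irrotational solutions near the constant state were constructed in $3D$ by Choi--Jung--Lee \cite{CJL}. To the best of our knowledge, the corresponding $2D$ problem has been open for $0<\sigma<2$, as has the $2D$ counterpart of \cite{GMP}.

\subsection{Main difficulties}
In $2D$ the linear decay is never integrable in time. For $1<\sigma<2$ the function $\La''$ vanishes on a circle, which lowers the rate from $t^{-1}$ to $t^{-5/6}$. Neither scaling nor Lorentz boosts are symmetries of \eqref{ER}.

The low frequencies cause two further problems. For $\sigma<2$ there is no spectral gap, and a normal form transformation is singular like $|\eta|^{-a}$ in the smallest frequency $\eta$. For $\sigma=2$ and non-neutral data, $\widehat U$ behaves like $|\xi|^{-1}\int\rho\,dx$ near the origin, and this singularity persists because the charge is conserved. The linear velocity then decays only like $t^{-1/2}$ and is not in $L^2_tL^\infty_x$. So even the cubic terms cannot be estimated directly.

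\subsection{Main result}
Let $f_\la=P_\la f$, $\la\in2^{\mathbb Z}$, be the radial Littlewood--Paley pieces of $f$, and let $\Omega:=x^\perp\cdot\nabla$. With $\delta:=(1-a)/2000$, define for $s\in\R$
\[
\|f\|_{E_s}:=\sup_\la\frac{\|f_\la\|_{L^2}}{e_s(\la)},\qquad
e_s(\la):=\begin{cases}\la^{a/2-\delta},&\la\le1,\\ \la^{-s},&\la\ge1.\end{cases}
\]
Elements of $E_s$ are understood as sums $f=\sum_\la f_\la$; the low frequency part converges in $L^\infty$.

\begin{theorem}\label{main}
Let $0<\sigma\le2$. There are $N$ and $\bar\eps>0$ with the following property. Assume that $v_0$ is irrotational and that the function $U_0$ associated with $(\rho_0,v_0)$ by \eqref{defU} satisfies
\begin{equation}\label{data}
\|U_0\|_{E_N}+\|\Omega U_0\|_{E_1}\le\eps_0\le\bar\eps .
\end{equation}
Then \eqref{ER} has a global solution with these data, and
\begin{equation}\label{concl}
\sup_{t\ge0}\big(\|U(t)\|_{E_N}+\|\Omega U(t)\|_{E_1}\big)+\|(\rho,\nabla v)\|_{L^2_t([0,\infty);W^{2,\infty})}\lesssim\eps_0 .
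\end{equation}
The solution is unique among those with $U\in L^\infty_{\rm loc}E_N$ and $\rho$ small. Moreover, there is $U_+\in E_N$ such that the pair $(\rho_+,v_+)$ associated with $e^{-it\La}U_+$ satisfies
\begin{equation}\label{scat}
\lim_{t\to\infty}\big(\|(\rho-\rho_+,\nabla v-\nabla v_+)(t)\|_{H^{N-2}}+\|(v-v_+)(t)\|_{L^\infty}\big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{data} holds whenever
\[
\|(\rho_0,v_0)\|_{H^N}+\|\jb x(\rho_0,v_0)\|_{H^2}
\]
is small, with no condition on $\int\rho_0\,dx$. Indeed, for $\la\le1$ we have $p(\la)\sim\la^{a-1}$, and Bernstein's inequality together with $\Omega f=\nabla\cdot(x^\perp f)$ gives
\[
\|f_\la\|_{L^2}+\|\Omega f_\la\|_{L^2}\lesssim\la^{1-\delta}\|\jb xf\|_{L^2}.
\]
The total charge need not even be small. If $v_0=0$ and $\rho_0=qL^{-2}\rho_*(x/L)$ with $\rho_*\in C_c^\infty$ and $L\ge1$, the left side of \eqref{data} is $O(|q|L^{-\delta})$.
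\end{remark}

\subsection{Main ideas of the proof}
The low frequency difficulty resembles the one in X.~Wang's work \cite{Wang} on finite depth capillary waves. There the profile also has a $1/|\xi|$ singularity, and the solution may decay only like $t^{-1/2}$. Wang asks for good decay only of derivatives of the solution. He arranges the energy estimate to depend on such derivatives, and proves their decay for a normal form variable, using a high order norm to close a low order one. Our energy estimate follows his in depending on derivatives at low frequency, but our norms are different. In particular we do not use his vector field $x\cdot\nabla+2$.

\subsubsection{The energy estimate}
The high order norms are $\|U\|_{E_N}$ and $\|\Omega U\|_{E_1}$. We remove the cubic terms from the energy identity by the normal form method of Shatah \cite{Sh}, in the modified energy form of \cite{HITW}. The normal form is taken along the material derivative (Lemma \ref{NF}). Transport by $v$ then acts on all three factors of a cubic term and cancels up to $\nabla v$. As a result, the remainders are controlled by a quantity $b(t)$ which carries derivatives at low frequency and is square integrable in time. A combination of quartic energy estimates and Strichartz estimates was used for the periodic Euler--Poisson system by Zheng \cite{Zh}.

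\subsubsection{The dispersion estimate}
The low order norm is a Strichartz norm $L^2_tL^q_x$ with $8<q<\infty$. This exponent is not admissible. It becomes available under angular regularity, as in \cite{Tao,St,GW,GLNW}, and Lemma \ref{Str} shows that $3/4$ of an angular derivative suffices, despite the inflection point.

The finiteness of $q$ produces a positive power of the lowest frequency in each cubic term. After applying $\Omega$ this gain is replaced by a very small loss. Since only $3/4$ of $\Omega$ is needed, interpolation keeps part of the gain. The low frequency weight $\la^{a/2}$ is chosen so that both the singular normal form and the High $\times$ High $\to$ Low interactions are summable for all $a<1$.

\subsection{The outline of this paper}
Section \ref{sec2} contains the analysis of the phases and the linear estimate. Section \ref{sec3} proves the energy estimate, and Section \ref{sec4} the dispersion estimate. Theorem \ref{main} is proved in Section \ref{sec5}.

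\section{Preliminary}\label{sec2}

The letter $C$ denotes exponents that may depend on $\sigma$ but not on $N$, and $N$ is chosen much larger than all of them. We fix
\begin{equation}\label{par}
c:=\frac{1-a}{20}=100\,\delta,\qquad \kappa_1:=\frac a4+2c,\qquad\kappa:=\frac a4+3c<\frac14,\qquad N_1:=\frac N{10}.
\end{equation}
The symbol of $P_\la$ is supported in $\la/2\le|\xi|\le2\la$. We write
\[
f_{<\la}:=\sum_{\mu\le\la/64}f_\mu,\quad f^+:=f,\quad f^-:=\bar f,\quad \underline\la:=\min(\la,1),\quad \jb{f,g}:=\re\int f\bar g\,dx .
\]
It is convenient to index Lebesgue spaces by
\[
\|f\|_{[\beta]}:=\|f\|_{L^{2/\beta}(\R^2)},\qquad0\le\beta\le2 .
\]
Thus $[0]=L^\infty$, $[1]=L^2$, and the indices add in H\"older's inequality. Bernstein's inequality reads $\|f_\la\|_{[\beta']}\lesssim\la^{\beta-\beta'}\|f_\la\|_{[\beta]}$ for $\beta'\le\beta$. Mixed norms are written $L^q_t[\beta]$.

\subsection{Analysis of the phases}
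Consider a trilinear form
\[
\T(f_1,f_2,f_3)=\int_{\xi_1+\xi_2+\xi_3=0}m\,\widehat f_1(\xi_1)\widehat f_2(\xi_2)\widehat f_3(\xi_3),
\]
with $m$ supported where $|\xi_j|\sim\la_j$. The two largest $\la_j$ are comparable. As coordinates we use the frequency $\eta$ of size $\la_{\min}$ and one of the other two, $\xi$. We say that $\T$ has \emph{size} $\mathfrak m$ if
\[
|\p_\xi^j\p_\eta^km|\lesssim\mathfrak m\,\la_{\max}^{-j}\la_{\min}^{-k},\qquad j+k\le20 .
\]
The size of a bilinear operator is that of the dual trilinear form. If $\la_3=\la_{\min}$, then
\begin{equation}\label{kernel}
\T(f_1,f_2,f_3)=\int K(y,z)f_1(x)f_2(x+y)f_3(x+z)\,dx\,dy\,dz,
\end{equation}
where $K$, $\la_{\max}|y|K$, $|y|\nabla_yK$ and $|z|\nabla_zK$ have $L^1$ norms $O(\mathfrak m)$. Hence $\T$ obeys H\"older's inequality with constant $O(\mathfrak m)$.

The function $p$ is decreasing, $p\ge1$, and $\La$ is increasing. The formula for $Q$ therefore shows that
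\begin{equation}\label{sizeQ}
P_\la Q(f_\mu,g_\nu)\ \text{ has size }\ \frac{\La(\la)}{p(\max(\mu,\nu))}\lesssim\max(\mu,\nu).
\end{equation}
Here and below, a real-bilinear operator is split into four complex-bilinear operators acting on $(f^\pm,g^\pm)$.

\begin{lemma}\label{phase}
Let $\Phi=\sum_j\iota_j\La(\xi_j)$ with $\iota_j\in\{+,-\}$. Division of the symbol by $\Phi$ multiplies the size by at most $\jb{\la_{\min}}^C/\La(\la_{\min})$. If the two largest frequencies carry the same sign, it multiplies the size by at most $1/\La(\la_{\max})$.
\end{lemma}

\begin{proof}
Let $r_1\ge r_2\ge r_3$ be the lengths of the three frequencies. Since $\La$ is increasing and $r_1\le r_2+r_3$,
\[
|\Phi|\ge\La(r_2)+\La(r_3)-\La(r_2+r_3)\ge r_3\big(p(r_3)-p(2r_3)\big)\gtrsim\La(r_3)\jb{r_3}^{-\sigma}.
\]
We have $|\nabla^k\La(\xi)|\lesssim p(\xi)|\xi|^{1-k}$. If the two largest frequencies carry opposite signs, then $\pm\Phi=\La(\xi+\eta)-\La(\xi)\pm\La(\eta)$. Using the mean value theorem and $p(\la_{\max})\le p(\la_{\min})$, we get
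\[
|\p_\xi^j\p_\eta^k\Phi|\lesssim\La(\la_{\min})\la_{\max}^{-j}\la_{\min}^{-k}.
\]
If they carry the same sign, then $|\Phi|\ge\La(r_1)$, and the same derivative bounds hold with $\La(\la_{\max})$ in place of $\La(\la_{\min})$. The lemma follows from the quotient rule.
\end{proof}

\begin{lemma}\label{NF}
Let $\T$ have symbol $m$, and let the form $\widetilde\T$ with symbol $im/\Phi$ have size $\widetilde{\mathfrak m}$. Let $f_j$ have frequencies $\sim\la_j$, and put
\[
F_j:=(\p_t+v_{<\la_j}\cdot\nabla+i\iota_j\La)f_j .
\]
Then
\[
\frac d{dt}\widetilde\T(f_1,f_2,f_3)=\T(f_1,f_2,f_3)+\widetilde\T(F_1,f_2,f_3)+\widetilde\T(f_1,F_2,f_3)+\widetilde\T(f_1,f_2,F_3)+\mathcal Z,
\]
where, whenever $\beta+\beta_1+\beta_2+\beta_3=2$,
\[
|\mathcal Z|\lesssim\widetilde{\mathfrak m}\Big(\sum_\mu\mu\|v_\mu\|_{[\beta]}\Big)\prod_j\|f_j\|_{[\beta_j]}.
\]
\end{lemma}

\begin{proof}
The terms containing $\La$ give $\T$, so $-\mathcal Z$ is the sum of the three transport terms. Replacing each $v_{<\la_j}$ by $v$ produces an admissible error, because
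\[
\la_j\|v-v_{<\la_j}\|_{[\beta]}\lesssim\sum_\mu\mu\|v_\mu\|_{[\beta]}.
\]
Now use \eqref{kernel} for $\widetilde\T$, with $x_1=x$, $x_2=x+y$, $x_3=x+z$, and integrate by parts. We obtain
\[
\int\Big[K\sum_j\dv v(x_j)+\big(v(x_2)-v(x_1)\big)\cdot\nabla_yK+\big(v(x_3)-v(x_1)\big)\cdot\nabla_zK\Big]\prod_jf_j(x_j).
\]
Write the differences of $v$ as integrals of $\nabla v$ along segments. The bound follows from H\"older's inequality in $x$ and the $L^1$ bounds on the kernels.
\end{proof}

\subsection{The linear estimate}
\begin{lemma}\label{Str}
For every $\la$,
\[
\|e^{-it\La}f_\la\|_{L^2_t[\kappa]}\lesssim\la^{a/2-\kappa}\jb\la^C\|\jb\Omega^{3/4}f_\la\|_{L^2}.
\]
\end{lemma}

\begin{proof}
A computation gives
\[
\La''(r)=\frac{\sigma r^{2-\sigma}}{4\La(r)^3}\Big(2(\sigma-1)-(2-\sigma)r^{-\sigma}\Big).
\]
This has at most one positive zero, which is simple. Moreover $r|\La''|\sim\La'$ as $r\to0$, and $|\La''|\gtrsim r^{-3}$ as $r\to\infty$. Hence, on $[1/4,4]$, the rescaled phase
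\[
\phi(r):=\frac{\La(\la r)-\La(\la)}{\la\La'(\la)}
\]
has bounded derivatives and satisfies $\phi'\sim1$ and $|\phi''|+|\phi'''|\gtrsim\jb\la^{-C}$. Rescaling space and time produces the factor $\la^{1-\kappa}(\la\La'(\la))^{-1/2}$. For $\la\le1$ this is comparable to $\la^{1-a/2-\kappa}$ if $\sigma<2$, and to $\la^{-\kappa}$ if $\sigma=2$. In both cases it is $O(\la^{a/2-\kappa})$.

It remains to treat the phase $\phi$ at frequency one, with a loss $\jb\la^C$. The $\ell$-th angular mode of the solution, at radius $y$, is
\[
u_\ell(t,y)=\int J_\ell(yr)e^{-it\phi(r)}f_\ell(r)\,dr,\qquad\operatorname{supp}f_\ell\subset[1/2,2].
\]
Normalize $\|f_\ell\|_{L^2}=1$. Let $I_1=[0,2]$, and $I_R=[R,2R]$ for dyadic $R\ge2$.

Apply the trace inequality
\[
\|\widehat{g\,d\theta}\|_{L^2(|x|\le R)}\lesssim R^{1/2}\|g\|_{L^2(\mathbb S^1)}
\]
of \cite[Theorem 7.1.26]{Ho} to $g=e^{i\ell\theta}$. Together with $|J_\ell|\le1$, it gives $\int_{I_R}J_\ell(yr)^2dy\lesssim1$ uniformly in $\ell$. Since $2J_\ell'=J_{\ell-1}-J_{\ell+1}$, Plancherel's theorem in $t$ yields
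\begin{equation}\label{s1}
\|u_\ell\|_{L^2_tL^\infty(I_R)}\lesssim\|u_\ell\|_{L^2_tH^1(I_R,dy)}\lesssim1 .
\end{equation}

Now let $R\gg\jb\ell^2$. The function $w=z^{1/2}J_\ell(z)$ solves $w''+w=(\ell^2-\frac14)z^{-2}w$ and is asymptotic to $\sqrt{2/\pi}\cos(z-\ell\pi/2-\pi/4)$. Gronwall's inequality from $z=\infty$ gives, for $z\ge\jb\ell^2$,
\[
J_\ell(z)=z^{-1/2}\sum_\pm c_{\pm,\ell}\,e^{\pm iz}+\mathcal R(z),\qquad|c_{\pm,\ell}|\lesssim1,\qquad|\mathcal R|+|\mathcal R'|\lesssim\jb\ell^2z^{-3/2}.
\]
As in \eqref{s1}, $\mathcal R$ contributes $O(\jb\ell^2/R)$ in $L^2_tL^\infty(I_R)$.

For the main terms we factor out $y^{-1/2}$ and use a $TT^*$ argument. The kernel is $\int e^{iyr-it\phi(r)}\chi(r)\,dr$, with $|y|\le R$ and a fixed cutoff $\chi$. It is $O(\jb\la^C\jb t^{-1/3})$ by van der Corput's lemma, and $O(t^{-2})$ for $|t|\gg R$ by integration by parts. Its supremum in $y$ thus has $L^1_t$ norm $O(\jb\la^CR^{2/3})$. Combining this with \eqref{s1}, we get for all $R$
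\[
\|u_\ell\|_{L^2_tL^\infty(I_R)}\lesssim\jb\la^C\min\big(1,\,R^{-1/6}+\jb\ell^2/R\big).
\]
We interpolate with the $L^2_tL^2_y$ bound in \eqref{s1} and insert the measure $y\,dy$:
\[
\|u_\ell\|_{L^2_t[\kappa]}\lesssim\jb\la^C\sum_RR^{\kappa/2}\min\big(1,\,R^{-1/6}+\jb\ell^2/R\big)^{1-\kappa}\lesssim\jb\la^C\jb\ell^\kappa .
\]
The sum converges because $\kappa<1/4$. Finally we sum over $\ell$ by the Cauchy--Schwarz inequality, using $3/4-\kappa>1/2$.
\end{proof}

\section{The energy estimate}\label{sec3}

Define the low order norm on $[0,T]$ by
\[
\|U\|_S:=\sup_{\la\le1}\la^{-a+\kappa+\delta}\|U_\la\|_{L^2_t[\kappa]}+\sup_{\la\ge1}\la^{N_1}\|U_\la\|_{L^2_t[\kappa]}.
\]
In this section and the next, $U$ is a solution on $[0,T]$ that satisfies \eqref{data} and the bootstrap assumption
\begin{equation}\label{boot}
\sup_{t\in[0,T]}\big(\|U(t)\|_{E_N}+\|\Omega U(t)\|_{E_1}\big)+\|U\|_S\le\eps_1\ll1 .
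\end{equation}
All constants are independent of $T$.

\begin{proposition}\label{energy}
Under \eqref{boot},
\[
\sup_{t\in[0,T]}\big(\|U(t)\|_{E_N}+\|\Omega U(t)\|_{E_1}\big)\lesssim\eps_0+\eps_1^{3/2}.
\]
\end{proposition}

We treat both norms at once. Let $(W,s)$ stand for $(U,N)$ or $(\Omega U,1)$, and let $(\tilde\rho,\tilde v)$ be associated with $W$ by \eqref{defU}. For $\la\le1$, Bernstein's inequality gives
\begin{align}
\|W_\la\|_{L^\infty_t[1-\beta]}&\lesssim\eps_1\la^{a/2+\beta-\delta},&&0\le\beta\le1,\label{lowE}\\
\|U_\la\|_{L^2_t[\beta]}&\lesssim\eps_1\la^{a-\beta-\delta},&&0\le\beta\le\kappa.\label{lowS}
\end{align}
For $\la\ge1$ the corresponding bounds are $\eps_1\la^{1-s}$ and $\eps_1\la^{1-N_1}$. Put
\[
b(t):=\sum_\mu\frac{\jb\mu^{N_1/2}}{p(\mu)}\big(\|U_\mu(t)\|_{[0]}+\|U_\mu(t)\|_{[\kappa]}\big).
\]
Since $1/p(\mu)\sim\mu^{1-a}$ for $\mu\le1$, we have
\begin{equation}\label{b}
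\|b\|_{L^2_t}+\|b\|_{L^\infty_t}\lesssim\eps_1,\qquad \|\tilde\rho\|_{L^2}\lesssim\eps_1 .
\end{equation}
Let $\gamma:=h'(\rho)-1=2g_2\rho+g'(\rho)$. For $0\le\beta\le\kappa$,
\begin{equation}\label{coef}
\|(\rho,\gamma,\nabla v)\|_{W^{2,2/\beta}}+\sum_\mu\mu\|v_\mu\|_{[\beta]}\lesssim b,\qquad\|g'(\rho)\|_{W^{2,2/\beta}}\lesssim b^2 .
\end{equation}

\subsection{Paralinearization of the system}
Fix $\la$ and abbreviate $f_<=f_{<\la}$. Define the real-linear operators
\[
\HH f:=\gamma_<\,p^{-2}\re f+i\rho_<\im f,\qquad\G:=1+\HH .
\]

\begin{lemma}\label{para}
We have
\begin{equation}\label{paraeq}
(\p_t+v_<\cdot\nabla+i\G\La)W_\la=C_\la+R_\la+K_\la ,
\end{equation}
where all terms have frequencies $\sim\la$ and the following hold.
\begin{enumerate}
\item[(i)] $C_\la$ is a sum over $\mu\le\la/64$ and $\la'\sim\la$ of bilinear terms in $(U_\mu^\pm,W_{\la'}^\pm)$, of size $\mu$.
\item[(ii)] $R_\la$ is a sum, with bounded coefficients, of terms $P_\la Q(U_\mu,W_\nu)$ with $\mu\gtrsim\max(\la,\nu)$. If $W=U$, then $\nu\sim\mu$.
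\item[(iii)] $\|K_\la\|_{[1+\beta]}\lesssim\eps_1b^2\min(\la,\la^{-s})$ for $\beta\in\{0,\kappa_1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation is rotation invariant, so $W=\Omega U$ solves
\[
(\p_t+i\La)W=2Q(U,W)-i\D\big(g'(\rho)\tilde\rho\big).
\]
In both cases the quadratic terms, after applying $P_\la$, equal $2P_\la Q(U_<,W)+R_\la$. Here $R_\la=2P_\la Q(U-U_<,W)$ if $W=\Omega U$, and $R_\la=P_\la Q(U-U_<,U-U_<)$ if $W=U$. This gives (ii). Next,
\[
2Q(U_<,W)=-p\nabla\cdot(\rho_<\tilde v+\tilde\rho v_<)-i\D(v_<\cdot\tilde v+2g_2\rho_<\tilde\rho).
\]
Apply $P_\la$ and commute all multipliers past $\rho_<$ and $v_<$. The main terms are
\[
-v_<\cdot\nabla W_\la+\rho_<\La\im W_\la-2ig_2\rho_<\,p^{-2}\La\re W_\la .
\]
By the mean value theorem, the commutators with $v_\mu$ have size $\mu$, and those with $\rho_\mu$ have size $\mu\,p(\la)/p(\mu)\le\mu$. They form $C_\la$.

Let $K_\la$ be the projection of the cubic term plus $ig'(\rho)_<\D\tilde\rho_\la$. Then \eqref{paraeq} holds. For $\la\le1$, (iii) follows from $\|K_\la\|_{[1+\beta]}\lesssim\la b^2\|\tilde\rho\|_{L^2}$.

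Let $\la\ge1$. If $W=U$, first write $\D g(\rho)=-\D^{-1}\dv(g'(\rho)\nabla\rho)$. In both cases split $g'(\rho)$ into $g'(\rho)_<$ and the rest. The first part leaves a commutator, bounded by $\eps_1\la^{-s}\|\nabla g'(\rho)\|_{[\beta]}$. If $W=\Omega U$, the second part is bounded by
\[
\la\|g'(\rho)-g'(\rho)_<\|_{[\beta]}\|\tilde\rho\|_{L^2}\lesssim\eps_1b^2\la^{-1}.
\]
If $W=U$, it is bounded by
\[
\|g'(\rho)-g'(\rho)_<\|_{L^2}\|\nabla\rho\|_{[\beta]}\lesssim\eps_1b^2\la^{-N}.
\]
Here we used the Moser estimate $\|g'(\rho)\|_{B^N_{2,\infty}}\lesssim\|\rho\|_{L^\infty}\|\rho\|_{B^N_{2,\infty}}$, which holds because $g'$ vanishes to second order.
\end{proof}

\begin{lemma}\label{Flem}
Let $F_\la[W]:=(\p_t+v_{<\la}\cdot\nabla+i\La)W_\la$. Then
\begin{align}
\|C_\la\|_{L^2}+\|R_\la\|_{L^2}+\|K_\la\|_{L^2}&\lesssim\eps_1b\,e_s(\la),\label{F0}\\
\|F_\la[W]\|_{[1+\kappa_1]}&\lesssim\eps_1b\,\underline\la^{\,a-\delta}\jb\la^{1-s},\label{F1}\\
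\|F_\la[U]\|_{L^1_t[2\kappa_1]}&\lesssim\eps_1^2\,\underline\la^{\,a-\kappa}\jb\la^{2-N_1}.\label{F2}
\end{align}
\end{lemma}

\begin{proof}
We have $F_\la[W]=-i\HH\La W_\la+C_\la+R_\la+K_\la$. Let $\beta\in\{0,\kappa_1\}$.

In $R_\la$, put $U_\mu$ in $[\beta+c]$ and $W_\nu$ in $[1-c]$. By \eqref{lowE} the sum over $\nu$ converges. By \eqref{sizeQ} and Lemma \ref{para}(ii),
\[
\|R_\la\|_{[1+\beta]}\lesssim\eps_1b\,\underline\la^{\,a}\jb\la^{-s}.
\]
In $C_\la$ and $\HH\La W_\la$, put the low frequency factor in $[\beta]$ and $W$ in $L^2$. For $\mu\le\la$ we have $\mu\lesssim\min(\jb\mu,\La(\la))/p(\mu)$. Hence
\[
\|C_\la\|_{[1+\beta]}\lesssim\eps_1b\,\underline\la^{\,a}e_s(\la),\qquad\|\HH\La W_\la\|_{[1+\beta]}\lesssim\eps_1b\,\La(\la)e_s(\la).
\]
With Lemma \ref{para}(iii), this proves \eqref{F0} and \eqref{F1}.

For \eqref{F2}, put both factors of each product in $L^2_t[\kappa_1]$. The terms $\HH\La U_\la$ and $C_\la$ contribute
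\[
\eps_1\La(\la)\sum_{\la'\sim\la}\|U_{\la'}\|_{L^2_t[\kappa_1]},
\]
and $R_\la$ contributes
\[
\La(\la)\sum_{\nu\sim\mu\gtrsim\la}p(\mu)^{-1}\|U_\mu\|_{L^2_t[\kappa_1]}\|U_\nu\|_{L^2_t[\kappa_1]}.
\]
Both are acceptable by \eqref{lowS}. For $K_\la$ use Lemma \ref{para}(iii) and Bernstein's inequality.
\end{proof}

\subsection{Symmetrization of the system}
On functions with frequencies $\sim\la$, the kernels of the multipliers give the following bounds in $L^2$ operator norm, for $f\in\{\rho,\gamma,g'(\rho)\}$:
\begin{equation}\label{comm}
\|[\La,f_<]\|+\La(\la)\|[p^{-2},f_<]\|\lesssim p(\la)\|\nabla f_<\|_{L^\infty}\lesssim\|f\|_{W^{1,\infty}}.
\end{equation}
For $\la\le1$ the last step uses Bernstein's inequality and $\la p(\la)\lesssim1$. Similarly, $\|[v_<\cdot\nabla,p^{-2}]\|\lesssim b$.

Next, we claim that
\begin{equation}\label{Dt}
(\p_t+v_<\cdot\nabla)(\rho_<,\gamma_<)=-(1,2g_2)\dv v_<+O_{L^\infty}(b^2).
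\end{equation}
Indeed,
\[
(\p_t+v\cdot\nabla)(\rho,\gamma)=-(1,h''(\rho))(1+\rho)\dv v .
\]
Moreover $\|(v\cdot\nabla f)_<-v_<\cdot\nabla f_<\|_{L^\infty}\lesssim\|\nabla v\|_{L^\infty}\|f\|_{L^\infty}$, as one sees by moving the derivative onto the kernel of the projection. In particular,
\begin{equation}\label{DtH}
\|[\p_t+v_<\cdot\nabla,\HH]\|\lesssim b .
\end{equation}

By a \emph{Low $\times$ High sum} we mean the real part of a sum of forms $\T(U_\mu^\pm,W_{\la'}^\pm,W_{\la''}^\pm)$ of size $\mu$, where $\mu\le\la/64$, $\la'\sim\la''\sim\la$, and there are boundedly many forms for each $\mu$.

\begin{lemma}\label{sym}
We have $\jb{\G W_\la,W_\la}\sim\|W_\la\|_{L^2}^2$. Moreover, for some Low $\times$ High sum $I_\la$,
\[
\frac d{dt}\jb{\G W_\la,W_\la}=I_\la+2\jb{R_\la,W_\la}+O\big(\eps_1^2b^2e_s(\la)^2\big).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\|\HH\|\lesssim b\lesssim\eps_1$. For the second we insert \eqref{paraeq}.

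The transport terms and $\p_t\HH$ give, by \eqref{Dt}, cubic terms with coefficient $\dv v_<$, up to an admissible error. These cubic terms form a Low $\times$ High sum.

The terms containing $\La$ give
\[
\jb{(\La\G^*i\G-\G i\G\La)W_\la,W_\la},
\]
where the adjoint is taken with respect to $\jb{\cdot,\cdot}$. This would vanish if $\rho_<$ and $\gamma_<$ commuted with the multipliers. By \eqref{comm}, its part that is quadratic in $\HH$ is admissible, and so is the contribution of $g'(\rho)_<$. What remains consists of commutators with $\rho_\mu$, of size $\mu\,p(\la)/p(\mu)\le\mu$.

Finally, the right side of \eqref{paraeq} gives $2\jb{C_\la+R_\la,W_\la}$ up to an admissible error, by \eqref{F0} and Lemma \ref{para}(iii). The term $\jb{C_\la,W_\la}$ is a Low $\times$ High sum.
\end{proof}

\subsection{The estimate of the cubic terms}
In view of \eqref{b} and Lemma \ref{sym}, Proposition \ref{energy} follows from the next two lemmas. Time integrals are over any interval $[0,t]\subset[0,T]$.

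\begin{lemma}\label{LH}
Every Low $\times$ High sum satisfies $|\int I_\la\,dt|\lesssim\eps_1^3e_s(\la)^2$.
\end{lemma}

\begin{proof}
Take one form $\T$, and write $W'=W_{\la'}$, $W''=W_{\la''}$. By Lemma \ref{phase}, $\widetilde\T$ has size $\jb\mu^C/p(\mu)$. Put
\[
\tau_\mu:=\jb\mu^Cp(\mu)^{-1}\|U_\mu\|_{L^\infty},\qquad\text{so that}\qquad\sum_\mu\jb\mu\tau_\mu\lesssim b .
\]
Call a term \emph{acceptable} if its time integral, summed over $\mu$, is $O(\eps_1^3e_s(\la)^2)$. This is the case for terms of size $O(\jb\mu\tau_\mu\,b\,\eps_1^2e_s(\la)^2)$. It is also the case for time derivatives of quantities of size $O(\tau_\mu\eps_1^2e_s(\la)^2)$.

We apply Lemma \ref{NF} with both factors $W$ in $L^2$. The term $\mathcal Z$ is acceptable. So is the term with $F_\mu[U]$, since \eqref{F2} gives
\begin{equation}\label{Fsum}
\sum_\mu\jb\mu^Cp(\mu)^{-1}\|F_\mu[U]\|_{L^1_tL^\infty}\lesssim\eps_1^2 .
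\end{equation}
The operators $\HH$ at the frequencies $\la'$ and $\la$ differ by $O(b/\La(\la))$. Hence \eqref{F0} gives
\begin{equation}\label{FH}
F_{\la'}[W]=-i\HH\La W'+O_{L^2}\big(\eps_1b\,e_s(\la)\big),
\end{equation}
and likewise for $W''$. It remains to treat the two terms containing $\HH\La$, each of which loses a derivative.

\smallskip
\noindent$\oplus$ \emph{If $W'$ and $W''$ carry the same sign.} Then $\widetilde\T$ has size $\mu/\La(\la)$ by Lemma \ref{phase}, and both terms are acceptable.

\smallskip
\noindent$\oplus$ \emph{If $W'$ and $W''$ carry opposite signs.} Up to exchanging them, $\re\widetilde\T=\jb{\mathsf TW',W''}$, where $\mathsf T$ is complex-linear and depends linearly on $U_\mu^\pm$. Write $\mathsf T=\mathsf T_1+i\mathsf T_2$, where $\mathsf T_1$ and $\mathsf T_2$ have real kernels. From \eqref{kernel} and the mean value theorem, for $f\in\{\rho,\gamma\}$,
\[
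\|\mathsf T_j\|\lesssim\tau_\mu,\qquad\La(\la)\|[\mathsf T_j,f_<]\|\lesssim b\,\tau_\mu,\qquad\|[\mathsf T_j,\La]\|+\La(\la)\|[\mathsf T_j,p^{-2}]\|\lesssim\mu p(\la)\tau_\mu\lesssim\jb\mu\tau_\mu .
\]
Together with \eqref{comm}, this has the following consequence. In any term containing $\mathsf T_j$, $\La$ and at least one factor $\HH$, we may commute $\mathsf T_j$ and $\La$ with all other factors, and replace $\HH^*$ by $\HH$, at the cost of acceptable errors. Only the order of $i$ and $\HH$ matters. Modulo acceptable errors, the two remaining terms are therefore
\begin{equation}\label{bad}
-\jb{\mathsf Ti\HH\La W',W''}-\jb{\mathsf TW',i\HH\La W''}\equiv\jb{\La\mathsf T_1(\HH i-i\HH)W',W''},
\end{equation}
since the contributions of $\mathsf T_2$ cancel.

Now differentiate the quartic quantity $\jb{\mathsf T_1\HH W',W''}$ in time; its derivative is acceptable by definition. The transport terms are acceptable by \eqref{DtH} and the proof of Lemma \ref{NF}. The terms in which $U_\mu$ is replaced by $\La U_\mu$ or $F_\mu[U]$ are acceptable by $\|\HH\|\lesssim b$ and \eqref{Fsum}. By \eqref{FH}, what is left is
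\[
-\jb{\mathsf T_1\HH i\G\La W',W''}-\jb{\mathsf T_1\HH W',i\G\La W''}\equiv\jb{\La\mathsf T_1(\G i\HH-\HH i\G)W',W''}.
\]
Since $\G i\HH-\HH i\G=i\HH-\HH i$, this is the negative of \eqref{bad}. Hence \eqref{bad} is acceptable.
\end{proof}

\begin{lemma}\label{HHlem}
We have $|\int\jb{R_\la,W_\la}\,dt|\lesssim\eps_1^3e_s(\la)^2$.
\end{lemma}

\begin{proof}
Consider $\jb{P_\la Q(U_\mu,W_\nu),W_\la}$. Let $\ell=\min(\la,\nu)$ and $\ell'=\max(\la,\nu)\sim\mu$. By \eqref{sizeQ} and Lemma \ref{phase}, $\widetilde\T$ has size
\begin{equation}\label{sizeII}
\frac{\La(\la)\jb\mu^C}{p(\mu)\La(\ell)} .
\end{equation}
We apply Lemma \ref{NF}. The boundary term, the term $\mathcal Z$, and the three source terms are bounded by \eqref{sizeII} times, respectively,
\begin{gather*}
\|W_\ell\|_{L^\infty_t[1-2\kappa_1]}\,\|U_\mu\|_{L^\infty_t[2\kappa_1]}\,\|W_{\ell'}\|_{L^\infty_t[1]},\\
\|b\|_{L^2_t}\,\|W_\ell\|_{L^\infty_t[1-2\kappa_1]}\,\|U_\mu\|_{L^2_t[\kappa_1]}\,\|W_{\ell'}\|_{L^\infty_t[1]},\\
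\|F_\ell[W]\|_{L^2_t[1-\kappa_1]}\,\|U_\mu\|_{L^2_t[\kappa_1]}\,\|W_{\ell'}\|_{L^\infty_t[1]},\\
\|W_\ell\|_{L^\infty_t[1-2\kappa_1]}\,\|F_\mu[U]\|_{L^1_t[2\kappa_1]}\,\|W_{\ell'}\|_{L^\infty_t[1]},\\
\|W_\ell\|_{L^\infty_t[1-2\kappa_1]}\,\|U_\mu\|_{L^2_t[\kappa_1]}\,\|F_{\ell'}[W]\|_{L^2_t[1+\kappa_1]}.
\end{gather*}
Recall that $2\kappa_1=a/2+4c$. By \eqref{lowE}, \eqref{F1} and Bernstein's inequality, the factor at frequency $\ell$ is $O(\eps_1\underline\ell^{\,a+3c}\jb\ell^{2-s})$ in each line. By \eqref{lowE}, \eqref{lowS}, \eqref{F1} and \eqref{F2}, the product of the other factors is $O(\eps_1^2\underline\mu^{\,a-\kappa-\delta}\jb\mu^{C-N_1-s})$. So the contribution of $(\mu,\nu)$ is at most a constant times
\[
\eps_1^3\,\underline\la^{\,a}\,\underline\ell^{\,3c}\,\underline\mu^{\,1-\kappa-\delta}\jb\mu^{C-N_1}\jb\nu^{-s}\jb\la^{-s}.
\]
We sum over $\nu\lesssim\mu$ and $\mu\gtrsim\la$. For $\la\le1$ the result is $O(\eps_1^3\la^a)$, which suffices. For $\la\ge1$ it is $O(\eps_1^3\la^{-2s})$: if $s=N$ we use $\nu\sim\mu\gtrsim\la$, and if $s=1$ we use the factor $\jb\mu^{C-N_1}$.
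\end{proof}

\section{The dispersion estimate}\label{sec4}

\begin{proposition}\label{disp}
Under \eqref{boot}, $\|U\|_S\lesssim\eps_0+\eps_1^2$.
\end{proposition}

\subsection{The good substitution variable}
Let $q_{\iota_1\iota_2}$ be the symbol of the part of $Q(f,g)$ that acts on $(f^{\iota_1},g^{\iota_2})$. Define $B(f,g)$ by the symbols
\[
\frac{i\,q_{\iota_1\iota_2}(\xi_1,\xi_2)}{\La(\xi_1+\xi_2)-\iota_1\La(\xi_1)-\iota_2\La(\xi_2)}.
\]
The operators $Q$ and $B$ are symmetric and commute with rotations, so $\Omega$ acts on them by the Leibniz rule. The variable $V:=U+B(U,U)$ satisfies
\begin{equation}\label{eqV}
(\p_t+i\La)V=\mathcal N:=G+2B(G,U)+2B(Q(U,U),U).
\end{equation}
Let $\mu\le\nu$. By \eqref{sizeQ} and Lemma \ref{phase}, the operator $P_\la B(f_\mu,g_\nu)$ has size
\begin{equation}\label{sizeB}
\frac{\jb\la^C}{p(\nu)}\quad\text{if }\la\le\mu,\qquad\qquad\frac{\la\jb\mu^C}{\La(\mu)}\quad\text{if }\mu\le\la .
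\end{equation}

\begin{lemma}\label{Blem}
For $s\in\{0,N-1\}$,
\[
\|B(f,g)\|_{E_{s-C}}\lesssim\|f\|_{E_s}\|g\|_{E_{N-1}}.
\]
Moreover, $\|B(U,U)\|_S\lesssim\eps_1^2$.
\end{lemma}

\begin{proof}
Let $\mu\le\nu$ be the input frequencies, in either order of $f$ and $g$.

If $\mu\le\la$, then $\nu\sim\la$. We put the lower input in $L^\infty$ and the other in $L^2$. By \eqref{sizeB}, the sum over $\mu\le1$ is controlled by $\sum\mu^{1-a/2-\delta}$, and the sum over $1\le\mu\le\la$ costs at most $\la^C$. If $\la\le\mu$, then $\mu\sim\nu$. We put both inputs in $L^2$, and Bernstein's inequality at the output gains $\la$. The remaining sum has terms $\nu^{1-2\delta}$ for $\nu\le1$ and $\nu^{C-s-N}$ for $\nu\ge1$. This proves the first bound.

For the second, suppose first that $\mu\le\la$. If $\la\le1$, the placement $L^\infty_t[0]\times L^2_t[\kappa]$ gives
\[
\eps_1^2\mu^{1-a/2-\delta}\la^{1+a-\kappa-\delta}.
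\]
If $\la\ge1$, the same placement gives $\eps_1^2\underline\mu^{\,1-a/2-\delta}\la^C$, while $L^2_t[0]\times L^\infty_t[\kappa]$ gives $\eps_1^2\underline\mu^{-\delta}\la^{C-N}$. We take the geometric mean of these two bounds. In both cases the sum over $\mu$ is acceptable.

If $\la\le\mu$, we use $L^2_t[\kappa]\times L^\infty_t[1]$ and Bernstein's inequality at the output. This gives $\eps_1^2\la\,\underline\nu^{\,1-\kappa-2\delta}\jb\nu^{C-N}$, which is acceptable after summation over $\nu\gtrsim\la$.
\end{proof}

\subsection{The estimate of the cubic terms}
\begin{lemma}\label{cubic}
For every $\la$,
\[
\|\jb\Omega^{3/4}P_\la B(Q(U,U),U)\|_{L^1_tL^2}\lesssim\eps_1^3e_{N/9}(\la).
\]
\end{lemma}

\begin{proof}
We decompose into pieces
\[
\mathcal C=P_\la B\big(P_\nu Q(U_{\mu_1},U_{\mu_2}),U_{\mu_3}\big).
\]
Put $M=\max\mu_j$, $\mu=\min\mu_j$ and $\omega=\min(\mu,\nu,1)$. We use \eqref{sizeQ} and \eqref{sizeB}, according to which of $\la,\nu,\mu_3$ is smallest. If it is $\nu$, the factor $\La(\nu)$ in \eqref{sizeQ} cancels the denominator in \eqref{sizeB}. In all cases the product of the two sizes is at most a constant times
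\[
M\jb M^C\big(1+\la/\La(\mu)\big).
\]
We speak of Case A if $\la\le\La(\mu)$, and of Case B otherwise.

\smallskip
\noindent$\bullet$ \emph{An estimate with a gain at low frequency.} Put the highest input in $L^2_t[\kappa]$ and the middle one in $L^2_t[a/4]$. Put the lowest in $L^\infty_t[1-2c]$ in Case A, and in $L^\infty_t[1-a/2-2c]$ in Case B. The spatial indices add up to $1+a/2+c$ and $1+c$, respectively. Bernstein's inequality at the frequency $\nu$ gains $\nu^c$. In Case A, Bernstein's inequality at the output also gains $\la^{a/2}$.

By \eqref{lowS}, $M$ times the norm of the highest input is $O(\eps_1\jb M)$, and the middle input is $O(\eps_1\underline\mu^{-\delta})$. By \eqref{lowE}, the lowest input is $O(\eps_1\underline\mu^{\,2c-\delta})$ in Case A and $O(\eps_1\underline\mu^{\,a+2c-\delta})$ in Case B. Hence, in both cases,
\begin{equation}\label{c1}
\|\mathcal C\|_{L^1_tL^2}\lesssim\eps_1^3\jb M^C\,\underline\la^{\,a/2}\omega^c .
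\end{equation}

\smallskip
\noindent$\bullet$ \emph{An estimate with one input measured in the energy norm.} Let $\mathcal C_j[W]$ be obtained from $\mathcal C$ by replacing $U_{\mu_j}$ with $W_{\mu_j}$. We choose the norms as follows.
\begin{enumerate}
\item[$\oplus$] In Case A, put $W_{\mu_j}$ in $L^\infty_t[1]$ and the other inputs in $L^2_t[a/4]$. Bernstein's inequality at the output gains $\la^{a/2}$.
\item[$\oplus$] In Case B with $\mu_j=\mu$, put $W_{\mu_j}$ in $L^\infty_t[1-a/2]$ and the other inputs in $L^2_t[a/4]$.
\item[$\oplus$] In Case B with $\mu_j>\mu$, put $W_{\mu_j}$ in $L^\infty_t[1]$ and the other inputs in $L^2_t[0]$.
\end{enumerate}
In Case B the lowest input contributes $\underline\mu^{\,a-\delta}$, which compensates $1/\La(\mu)$. Every input loses at most $\underline\mu^{-\delta}$. Therefore
\begin{equation}\label{c2}
\|\mathcal C_j[W]\|_{L^1_tL^2}\lesssim\eps_1^3\jb M^C\jb{\mu_j}^{-s}\,\underline\la^{\,a/2}\omega^{-3\delta}.
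\end{equation}

\smallskip
Take the geometric mean of \eqref{c1} and of \eqref{c2} with $W=U$ and $\mu_j=M$. Apply \eqref{c2} also to $\Omega\mathcal C=\sum_j\mathcal C_j[\Omega U]$. We obtain
\begin{align*}
\|\mathcal C\|_{L^1_tL^2}&\lesssim\eps_1^3\jb M^{C-N/2}\,\underline\la^{\,a/2}\omega^{c/2-3\delta},\\
\|\jb\Omega\mathcal C\|_{L^1_tL^2}&\lesssim\eps_1^3\jb M^C\,\underline\la^{\,a/2}\omega^{-3\delta}.
\end{align*}
Since $\|\jb\Omega^{3/4}f\|_{L^2}\le\|f\|_{L^2}^{1/4}\|\jb\Omega f\|_{L^2}^{3/4}$, H\"older's inequality in time gives
\[
\|\jb\Omega^{3/4}\mathcal C\|_{L^1_tL^2}\lesssim\eps_1^3\jb M^{C-N/8}\,\underline\la^{\,a/2}\omega^{c/8-3\delta}.
\]
The exponent of $\omega$ is positive because $c=100\delta$. Since $\la,\nu\lesssim M$, we can sum over $\nu,\mu_1,\mu_2,\mu_3$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disp}]
Lemma \ref{para}(iii) and \eqref{coef} give
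\[
\|G\|_{E_{N-1}}+\|\Omega G\|_{E_0}\lesssim\eps_1b^2 .
\]
By Lemma \ref{Blem} and the Leibniz rule, $G+2B(G,U)$ is $O(\eps_1^3)$ in $L^1_tE_{N-C}$, and its $\Omega$ derivative is $O(\eps_1^3)$ in $L^1_tE_{-C}$. In the same way,
\[
\|V(0)\|_{E_{N-C}}+\|\Omega V(0)\|_{E_{-C}}\lesssim\eps_0 .
\]
We interpolate as in the last proof and add Lemma \ref{cubic}. This gives
\begin{equation}\label{source}
\|\jb\Omega^{3/4}V_\la(0)\|_{L^2}+\|\jb\Omega^{3/4}\mathcal N_\la\|_{L^1_tL^2}\lesssim(\eps_0+\eps_1^3)\,e_{N/9}(\la).
\end{equation}
By Duhamel's formula, Minkowski's inequality and Lemma \ref{Str},
\[
\|V_\la\|_{L^2_t[\kappa]}\lesssim(\eps_0+\eps_1^3)\,\la^{a/2-\kappa}\jb\la^Ce_{N/9}(\la).
\]
Hence $\|V\|_S\lesssim\eps_0+\eps_1^3$. Since $U=V-B(U,U)$, Lemma \ref{Blem} finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec5}

\subsection{Local theory}
The linearization of \eqref{ER} has the energy
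\begin{equation}\label{linE}
\int\Big((1+\rho)|\tilde v|^2+h'(\rho)\tilde\rho^2+\big|\D^{-\sigma/2}\tilde\rho\big|^2\Big)dx\sim\|W\|_{L^2}^2 .
\end{equation}
Its time derivative contains the usual terms of gas dynamics and one further term, a multiple of $\int\tilde\rho\,v\cdot\nabla\D^{-\sigma}\tilde\rho\,dx$. The low frequency part of $\nabla\D^{-\sigma}$ has symbol $O(p)$. The high frequency part is skew-adjoint and of order less than one, so its commutator with $v$ is bounded on $L^2$. The further term is therefore $O(\|v\|_{W^{1,\infty}}\|W\|_{L^2}^2)$.

The classical energy method now applies. For data $U_0\in H^\infty$ with $\rho_0$ small, it gives a local solution $U\in C_tH^\infty$. This solution continues as long as $\rho$ stays small and $(\rho,v)$ stays bounded in $W^{2,\infty}$. If also $\Omega U_0\in H^\infty$, then $\Omega U\in C_tH^\infty$, by the same estimates applied to difference quotients of rotated solutions.

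The energy \eqref{linE} also gives uniqueness. If $U\in L^\infty_{\rm loc}E_N$, the right side of \eqref{eqU} belongs to $L^\infty_{\rm loc}H^1$. So the difference of two solutions with the same data lies in $H^1$. It solves a linearized system with averaged coefficients, and hence vanishes.

\subsection{Global existence}
Let $U_0$ satisfy \eqref{data}, and let $U^j$ be the solution with data
\[
U^j_0=\sum_{2^{-j}\le\la\le2^j}P_\la U_0 .
\]
These data satisfy \eqref{data} up to a uniform constant. By Duhamel's formula and Bernstein's inequality, $\|U^j_\la\|_{L^2}+\|\Omega U^j_\la\|_{L^2}=O(\la)$ as $\la\to0$, uniformly on compact time intervals. Hence the left side of \eqref{boot} is finite and continuous in $T$.

Take $\eps_1=\eps_0^{5/6}$. Propositions \ref{energy} and \ref{disp} improve \eqref{boot} to the bound $O(\eps_0)$. Since \eqref{boot} controls $(\rho,v)$ in $W^{2,\infty}$, the solution $U^j$ is global and satisfies this bound with $T=\infty$.

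The bounds are uniform in $j$, and they also control the time derivatives through \eqref{eqU}. So a subsequence of $(\rho^j,v^j)$ converges locally uniformly, together with first derivatives, and each $U^j_\la(t)$ converges weakly in $L^2$. The very low frequencies of $v^j$ and $\nabla\D^{-\sigma}\rho^j$ are uniformly small in $L^\infty$. The limit therefore solves \eqref{ER} with data $U_0$. By lower semicontinuity it satisfies \eqref{boot} with $T=\infty$ and $\eps_1=O(\eps_0)$. Together with \eqref{b} and \eqref{coef}, this proves \eqref{concl}.

\subsection{Scattering}
By \eqref{eqV} and \eqref{source}, $e^{it\La}V_\la(t)$ converges in $L^2$ for each $\la$. For each $\mu$, the function $\|U_\mu(t)\|_{L^\infty}$ is Lipschitz and square integrable on $[0,\infty)$, so it tends to zero. Thus every dyadic piece of $P_\la B(U,U)$ tends to zero in $L^2$. The sum of these pieces converges uniformly in time, by the proof of Lemma \ref{Blem}.

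It follows that $e^{it\La}U_\la(t)$ converges in $L^2$ for each $\la$. The limits are the pieces of a function $U_+$ with $\|U_+\|_{E_N}\lesssim\eps_0$. Finally, \eqref{scat} follows from \eqref{defU} and dominated convergence in $\la$, because
\[
\sum_{\la\le1}\la^{1-a}e_N(\la)+\sum_{\la\ge1}\la^{N-1}e_N(\la)<\infty .
\]
This completes the proof of Theorem \ref{main}. \qed

\end{document}
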